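\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exq}{\mathrm{ex}_q}
\newcommand{\bexq}{\overline{\mathrm{ex}}_q}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{How Many Words of a Linear Code Can Share a Weight?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum number of weight-$k$ vectors in an $r$-dimensional linear code over $\F_q$, up to a factor depending only on $q$, for all $r$ and $k$. As a proportion of the code, this maximum follows a staircase with steps at heights $1-q^{-t}$, and we find the order of the second term on every step. We also answer Ben-Or's question on the concentration of weights for every rate and every finite field: if the length $n$ satisfies $q^tr\le n<q^{t+1}r$, the largest possible proportion of words of one weight is $1-q^{-t}+\Theta_{q,t}\big((q^{t+1}r-n)^{-1/2}\big)$. Linial and Samorodnitsky had treated binary codes of rate above $1/2$. The main tool is a Berry--Esseen theorem valid for arbitrary linear codes.
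\end{abstract}

\maketitle

\section{Introduction}

An extremal problem under a dimension constraint asks how many vectors with a given combinatorial property can lie in a subspace of given dimension. The simplest such property is that of having weight $k$, meaning exactly $k$ nonzero entries. Ahlswede, Aydinian and Khachatrian \cite{AAK} solved this problem for $0/1$ vectors over the reals, and asked what happens over $\F_2$. Over a finite field it becomes a question about weight distributions:

\begin{question}\label{q.weight}
How many words of weight $k$ can an $r$-dimensional linear code over $\F_q$ contain, if its length is unrestricted?
\end{question}

Following Briggs and Pegden \cite{BP}, we call the answer $\exq(r,k)$. They proved that when $r$ is sufficiently large in terms of $k$ it equals $\binom rk(q-1)^k$, or $\binom{r+1}k$ if $q=2$ and $k$ is even. For $q=2$, Kramer \cite{Kr} gave partial results, and conjectured the value for all odd $k$ and for even $k\le r/2$; see \cite{ACKL} for a related conjecture of Khachatrian. Our first theorem covers every pair $(r,k)$.

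\begin{theorem}\label{t.weight}
Let $r,k\ge1$ and $\alpha=1-1/q$.
\begin{enumerate}[(a)]
\item If $k\le\alpha r$, then $\exq(r,k)=\Theta_q\big(\binom rk(q-1)^k\big)$.
\item If $\alpha q^tr\le k<\alpha q^{t+1}r$ for an integer $0\le t<r$, and $q^t\mid k$, then
\[
\frac{\exq(r,k)}{q^r}=1-\frac1{q^{t}}+\Theta_{q,t}\bigg(\frac1{\sqrt{\alpha q^{t+1}r-k}}\bigg).
\]
\item In every other case $\exq(r,k)=q^r-q^{r-u}$, where $u$ is the largest integer $\le r$ such that $q^{u-1}\mid k$.
\end{enumerate}
\end{theorem}

For instance, let $q=2$ and let $k$ be divisible by a large power of $2$. The best proportion of weight-$k$ words tends to $0$ when $k/r$ tends to a limit below $1$. It tends to $1/2$ for limits in $(1,2)$, to $3/4$ for limits in $(2,4)$, to $7/8$ for limits in $(4,8)$, and so on.

Briggs and Pegden also studied $\bexq(r,k)$, the maximum number of words with exactly $k$ zeros, and found it for $q\ge3$ and $k\le c_qr^{2/3}$. Here the staircase appears with no divisibility condition.

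\begin{theorem}\label{t.zeros}
Let $r,k\ge1$.
\begin{enumerate}[(a)]
\item If $k\le r/q$, then $\bexq(r,k)=\Theta_q\big(\binom rk(q-1)^{r-k}\big)$.
\item If $q^{t-1}r\le k<q^{t}r$ for an integer $0\le t<r$, then
\[
\frac{\bexq(r,k)}{q^r}=1-\frac1{q^{t}}+\Theta_{q,t}\bigg(\frac1{\sqrt{q^{t}r-k}}\bigg).
\]
\item If $k\ge q^{r-1}r$, then $\bexq(r,k)=q^r-1$.
\end{enumerate}
\end{theorem}

In coding theory it is more usual to fix the length and let the weight vary. This gives a question which, for binary codes, is due to Ben-Or (see \cite{LS}):

\begin{question}\label{q.length}
What proportion of the words of a linear code of length $n$ and dimension $r$ over $\F_q$ can have the same weight?
\end{question}

Write $\beta_q(n,r)$ for the maximum. Linial and Samorodnitsky \cite{LS} proved that $\beta_2(n,r)=O(n^{-1/2})$ when the rate $r/n$ is a constant greater than $1/2$. We obtain the answer for all rates and all fields.

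\begin{theorem}\label{t.length}
If $q^tr\le n<q^{t+1}r$ for an integer $0\le t<r$, then
\[
\beta_q(n,r)=1-\frac1{q^{t}}+\Theta_{q,t}\bigg(\frac1{\sqrt{q^{t+1}r-n}}\bigg).
\]
\end{theorem}

The theorem of \cite{LS} is contained in the case $q=2$, $t=0$. Over $\F_q$, the bound $O(n^{-1/2})$ holds precisely for rates above $1/q$. The examples behind Theorems \ref{t.weight}, \ref{t.zeros} and \ref{t.length} are assembled from simplex and first-order Reed--Muller codes. They and the divisibility obstruction in Theorem \ref{t.weight}(c) are elementary, and for $q=2$ one should compare \cite{AAK,Kr,LS}. The substance of the three theorems is the upper bound on each step.

The method can also give leading constants. We carry this out for binary codes with $k$ even and $r/2\le k<r$, the range that begins where Kramer's conjecture stops. For $0\le a<1$ put
\[
\Gamma(a)=\max\Big\{2,\ \frac1{\sqrt{1-a}}+\frac1{\sqrt{1+3a}}\Big\}.
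\]

\begin{theorem}\label{t.even}
Let $r\to\infty$, with $k\ge r/2$ even and $k/r\to\lambda\in[1/2,1)$. Then
\[
\ex_2(r,k)=\big(\Gamma(2\lambda-1)+o(1)\big)\sqrt{\frac2{\pi r}}\;2^r .
\]
\end{theorem}

The two terms in $\Gamma$ come from different codes, and the second overtakes the first at $\lambda=0.7245\ldots$.

All of these results rest on a statement about an arbitrary linear code. It is classical that a binary code of large dual distance has a nearly Gaussian weight distribution (see \cite[Chapter 9]{MS}). We show that no hypothesis is needed once we pass to the cosets of a subcode of small codimension. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{t.gauss}
Let $C\le\F_q^n$ be a linear code and $L\ge1$ an integer. There is a subcode $C'\le C$ of codimension at most $2n/L$ with the following property. Let $X$ be the weight of a uniformly random word in any one coset of $C'$ in $C$, with mean $\mu$ and variance $\sigma^2$. Then either $\sigma=0$, or
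\[
\sup_{z\in\mathbb R}\big|\Pr(X\le\mu+z\sigma)-\Phi(z)\big|=O_q(L^5/\sigma).
\]
\end{theorem}

Let us end the introduction by explaining where the steps come from. On $C'$, the coordinates fall into classes of mutually proportional linear forms. On a given coset, a class adds nothing to the variance only if its values are equidistributed in $\F_q$. A class with fewer than $q^{t+1}$ members fails to be equidistributed on at least a $q^{-t}$ proportion of the cosets, and a code of rate above $q^{-t-1}$ has many such classes. Theorem \ref{t.gauss} is proved in Section \ref{s.gauss}, this outline is completed in Section \ref{s.stair}, and Theorem \ref{t.even} is proved in Section \ref{s.even}.

\section{Preliminaries, Notation}\label{s.prelim}

We describe a code of length $n$ and dimension $r$ by a list $\ell_1,\dots,\ell_n$ of linear forms on $V=\F_q^r$ that spans $V^*$. Repeated forms and zero forms are allowed. The codewords are the vectors $(\ell_i(x))_{i\le n}$, and $x\in V$ is uniformly random unless we say otherwise.

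\begin{notation}
To treat weights and zeros together, $X(x)$ denotes either the number of nonzero entries of the word $(\ell_i(x))_i$, in which case $\alpha=1-1/q$, or the number of its zero entries, in which case $\alpha=1/q$. For $I\subseteq[n]$, we write $X_I$ for the same count restricted to $I$.
\end{notation}

A nonempty set $I\subseteq[n]$ is \emph{balanced at $x$} if each element of $\F_q$ occurs equally often among the values $\ell_i(x)$, $i\in I$. Our first lemma combines the Bose--Burton theorem \cite{BB}, whose short proof we include, with a count of weights.

\begin{lemma}\label{l.div}
Let $k\ge1$. If $(\ell_i(x))_{i\in I}$ has weight $k$ for more than a $1-q^{-t}$ proportion of $x\in V$, then $q^t\mid k$.
\end{lemma}

\begin{proof}
The set $T$ of all other $x$ contains $0$, is closed under scaling, and has size less than $q^{r-t}$. Suppose $H$ is a subspace with $H\cap T=\{0\}$ and $\dim H\le t$. Then $|H+T|<q^r$, and any $v\notin H+T$ gives a larger subspace $H+\spn v$ meeting $T$ only in $0$. So there is such an $H$ of dimension $t+1$. Each form is nonzero at either $0$ or $q^t(q-1)$ points of $H$. Summing weights over $H$ shows that $q^t$ divides $k(q^{t+1}-1)$.
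\end{proof}

\begin{corollary}\label{c.unbalanced}
If $1\le|I|<q^{t+1}$, then $I$ is unbalanced with probability at least $q^{-t}$.
\end{corollary}

\begin{proof}
A balanced word has weight $(q-1)|I|/q$. If the conclusion failed, Lemma \ref{l.div} would give $q^{t+1}\mid|I|$.
\end{proof}

Next we record that forms which do not crowd into a small subspace contribute reliably to $X$.

\begin{lemma}\label{l.spread}
Let $d,T>0$. Suppose that every subspace of $V^*$ of dimension less than $d$ omits $\ell_i$ for at least $T$ indices $i\in I$. Then $\Pr(X_I<\alpha T/2)\le4q/d$.
\end{lemma}

\begin{proof}
Put $s=\lceil d\rceil$, and remove from $I$ disjoint linearly independent $s$-sets for as long as possible. What remains has rank less than $d$, so the union $J$ of the removed sets has $|J|\ge T$. Each removed set contributes a $\Bin(s,\alpha)$ variable to $X_J$. Thus $X_J$ has mean $\alpha|J|$, and by the triangle inequality its standard deviation is at most $(|J|/s)\sqrt{\alpha s}$. Chebyshev's inequality gives $\Pr(X_J<\alpha|J|/2)\le4/(\alpha s)\le 4q/d$.
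\end{proof}

We turn to the examples. Let $Y\le V^*$ have dimension $u$. A \emph{simplex on $Y$} consists of one nonzero form from each $1$-dimensional subspace of $Y$. A \emph{block} $z+Y$ consists of all $q^u$ forms in that coset. If $Y$ does not vanish at $x$, then the simplex has weight $q^{u-1}$ and the block is balanced.

\begin{proof}[Proof of Theorems \ref{t.weight}(c) and \ref{t.zeros}(c)]
In Theorem \ref{t.weight}(c), define $t\geq 0$ by $\alpha q^tr\le k<\alpha q^{t+1}r$. Either $t\ge r$ or $q^t\nmid k$, so $u\le t$. The upper bound follows from Lemma \ref{l.div} if $u<r$, and from the presence of the zero word if $u=r$.

For the lower bound take a basis $y_1,\dots,y_u,z_1,\dots,z_{r-u}$ of $V^*$, and put $Y=\spn{y_1,\dots,y_u}$. Wherever $Y$ does not vanish, the blocks $z_i+Y$ have total weight $(q-1)q^{u-1}(r-u)<k$. Appending simplices on $Y$ raises this to exactly $k$.

For Theorem \ref{t.zeros}(c), append zero forms to a simplex on $V^*$. This is optimal because the zero word has more zeros than any other.
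\end{proof}

\begin{lemma}\label{l.lower}
The lower bounds in Theorems \ref{t.weight}(b), \ref{t.zeros}(b) and \ref{t.length} hold.
\end{lemma}

\begin{proof}
Put $\Delta=q^{t+1}r-k/\alpha$ in the first two cases and $\Delta=q^{t+1}r-n$ in the third, so that $1\le\Delta\le(q-1)q^tr$. Let $m=r-t$, and let $a$ be the least positive integer with $(q-1)q^t(a+t)\ge\Delta$. Then $a\le m$, $a\le2\Delta$, and
\[
n^*:=q^t\big(a+q(m-a)+t\big)=q^{t+1}r-(q-1)q^t(a+t)\le q^{t+1}r-\Delta .
\]
Take a basis $y_1,\dots,y_t,z_1,\dots,z_m$ of $V^*$, and put $Y_0=\spn{y_1,\dots,y_t}$ and $Y_1=Y_0+\spn{z_1}$. Let $j\in\{0,\dots,q-1\}$ be congruent to $a$ modulo $q$. Our code consists of the blocks $z_i+Y_0$ for $i\le a$, the blocks $z_i+Y_1$ for $i>a$, and $j$ simplices on $Y_0$. Put
\[
b=\frac{(q-1)a+j}q,\qquad w=q^t\big(b+(q-1)(m-a)\big).
\]
The weight is $w$ whenever $Y_0$ does not vanish. It is also $w$ when $Y_0$ vanishes, $z_1\ne0$, and exactly $b$ of $z_1,\dots,z_a$ are nonzero. As $|b-(1-1/q)a|<1$, these two events have total probability
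\[
1-q^{-t}+q^{-t}\cdot\frac ba\cdot\Pr\big(\Bin(a,1-1/q)=b\big)=1-q^{-t}+\Omega_{q,t}(\Delta^{-1/2}).
\]

Let $n'$ be the length of this code. If $t\ge1$, then $n'\le n^*$, $w\le(1-1/q)n^*$ and $n'-w\le n^*/q$. Indeed, where $Y_0$ does not vanish the blocks are balanced, and the simplices supply at most $(q-1)q^{t-1}$ nonzero entries and at most $q^{t-1}$ zeros. If $t=0$, then $n'=n^*$, $w=\lceil(1-1/q)n^*\rceil$ and $n'-w=\lfloor n^*/q\rfloor$.

So in the three cases we have $w\le k$, $n'-w\le k$ and $n'\le n$ respectively. In the first, $q^t$ divides $k-w$, and we append $(k-w)/q^t$ simplices on $Y_1$. In the other two we append zero forms.
\end{proof}

\section{Gaussian Proofs}\label{s.gauss}

Let $P$ be a finite set of vectors in a finite-dimensional space over $\F_q$, and let $W$ be a subspace. Call $e\in P$ \emph{isolated modulo $W$} if its image in the quotient by $W$ is nonzero, and spans a line spanned by the image of no other member of $P$. For $D\ge1$, call $P$ \emph{$D$-robust} if, for every subspace $W$, all but at most $D\dim W$ members of $P$ are isolated modulo $W$.

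In particular, the members of a $D$-robust set are nonzero and pairwise non-proportional, and $|W\cap P|\le D\dim W$ for all $W$. Subsets of $D$-robust sets are $D$-robust.

A \emph{$p$-random} subset of $P$ includes each member independently with probability $p$. The definition shows at once that such a subset spans $O(Dp|P|)$ further members on average. The following lemma replaces $p$ by $p^2$, and is the heart of the paper.

\begin{lemma}\label{l.closure}
If $P$ is $D$-robust and $S\subseteq P$ is $p$-random, then
\[
h(p):=\sum_{e\in P}\Pr\big(e\in\spn{S\setminus\{e\}}\big)\le16D^2p^2|P| .
\]
\end{lemma}

\begin{proof}
Adding one vector to a subspace $U$ may increase $|U\cap P|$ by a great deal, so we work with the smoothed count
\[
g(U)=\max_{W\supseteq U}\big(|W\cap P|-4D\dim(W/U)\big).
\]
Clearly $g(0)=0$, $g(U)\ge|U\cap P|$, and $g(U+\spn e)\le g(U)+4D$ for every $e$.

\begin{claim}\label{c.step}
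We have $g(U+\spn e)\le g(U)+1$ for all but at most $2D\dim U$ members $e$ of $P$.
\end{claim}

To see this, choose $U^*\supseteq U$ maximizing $|U^*\cap P|-2D\dim U^*$. Comparison with $U$ gives
\[
2D\dim(U^*/U)\le|U^*\cap P|\le D\dim U^*,
\]
so $\dim U^*\le2\dim U$. It therefore suffices to consider $e$ isolated modulo $U^*$.

Let $W$ attain $g(U+\spn e)$. Put $W'=W\cap U^*$ and $b=\dim(W/W')=\dim((W+U^*)/U^*)$, which is at least $1$ since $e\notin U^*$. Every member of $P$ in $W\setminus W'$ lies in $(W+U^*)\setminus U^*$. There are at most $2Db$ of these by the choice of $U^*$, and if $b=1$ the only one is $e$. In either case there are at most $1+4D(b-1)$. Since $\dim(W/(U+\spn e))=\dim(W'/U)+b-1$, we get
\[
g(U+\spn e)\le|W'\cap P|+1-4D\dim(W'/U)\le g(U)+1,
\]
which proves Claim \ref{c.step}.

The lemma is trivial for $p>1/2$, so let $p\le1/2$. Put $G(p)=\E\big[g(\spn S)-|S|\big]$. Differentiating the product measure,
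\[
G'(p)=\frac1{1-p}\,\E\sum_{e\notin S}\big(g(\spn S+\spn e)-g(\spn S)-1\big)\le2\cdot4D\cdot2D\cdot\E|S|=16D^2p|P| .
\]
As $G(0)=0$, this gives $G(p)\le8D^2p^2|P|$. Finally, $(1-p)h(p)=\E|(\spn S\cap P)\setminus S|\le G(p)$.
\end{proof}

Let $R(P)=\{a\in\F_q^P:\sum_ea_ee=0\}$ be the space of linear relations on $P$, and let $|a|$ denote the weight of $a$. We now bound the weight enumerator of $R(P)$. The link with random subsets is Greene's identity \cite{Gre}, and the domination step is the standard comparison for random-cluster measures \cite[Chapter 3]{Gri}. Samorodnitsky \cite{Sa} has proved sharper inequalities of this kind for binary codes.

\begin{lemma}\label{l.relations}
If $P$ is $D$-robust and $0\le\tau\le1/q$, then
\[
Z(\tau):=\sum_{a\in R(P)}\tau^{|a|}\le\exp\big(6q^3D^2\tau^3|P|\big).
\]
\end{lemma}

\begin{proof}
Let $S$ be $\tau$-random and put $\nu(S)=|S|-\dim\spn S$. Exactly $q^{\nu(S)}$ relations are supported in $S$, so $Z(\tau)=\E q^{\nu(S)}$. Let $\widetilde\Pr$ be the law of $S$ reweighted by $q^{\nu(S)}/Z(\tau)$. Differentiating,
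\[
Z'(\tau)=(q-1)\sum_{e}\E\big[q^{\nu(S\setminus\{e\})}\mathbf 1_{e\in\spn{S\setminus\{e\}}}\big]\le qZ(\tau)\sum_e\widetilde\Pr\big(e\in\spn{S\setminus\{e\}}\big).
\]
Under $\widetilde\Pr$, the probability that $e\in S$, given the status of all other members, is at most $q\tau/(q\tau+1-\tau)\le q\tau$. Revealing the members one at a time, we can therefore couple $S$ to lie inside a $q\tau$-random set. The events in the last sum are increasing, so Lemma \ref{l.closure} gives
\[
(\log Z)'(\tau)\le q\,h(q\tau)\le16q^3D^2\tau^2|P|.
\]
Now integrate, using $Z(0)=1$.
\end{proof}

Because the exponent is cubic in $\tau$, the relations affect a characteristic function no more than the third-moment term in the classical Berry--Esseen argument does.

\begin{lemma}\label{l.be}
Let $P$ be a $D$-robust set of $N\ge1$ linear forms on a finite $\F_q$-space $U$. For each $e\in P$ let $f_e:\F_q\to\{0,1,\dots,B\}$ be nonconstant. Let $f=\sum_ef_e(e(u))$, with $u\in U$ uniform, have mean $\mu$ and variance $\sigma^2$. Then $N/(2q)\le\sigma^2\le B^2N$. Moreover, for a suitable constant $C_q$ and $M=C_qD^2B^3$,
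\begin{equation}\label{e.char}
\big|\E e^{i\theta(f-\mu)}-e^{-\sigma^2\theta^2/2}\big|\le M|\theta|^3\sigma^2e^{-\sigma^2\theta^2/4}\qquad\text{for }|\theta|\le1/M,
\end{equation}
and $\sup_z|\Pr(f\le\mu+z\sigma)-\Phi(z)|=O(M/\sigma)$.
\end{lemma}

\begin{proof}
The values $e(u)$ are uniform and pairwise independent, so $\sigma^2$ is the sum of the variances of the $f_e$. Each of these lies between $(q-1)/q^2\ge1/(2q)$ and $B^2$.

Fix a nontrivial additive character $\psi$ of $\F_q$, and expand $\exp(i\theta f_e(v))=\sum_{a\in\F_q}\gamma_e(a)\psi(av)$. Since $|\exp(i\theta f_e(v))-1|\le B|\theta|$, we have $|\gamma_e(0)-1|\le B|\theta|$, and $|\gamma_e(a)|\le B|\theta|$ for $a\ne0$. If $C_q\ge2q$, it follows that $|\gamma_e(a)/\gamma_e(0)|\le\tau:=2B|\theta|\le1/q$ for $a\neq0$. By orthogonality,
\[
\E e^{i\theta f}=\sum_{a\in R(P)}\prod_e\gamma_e(a_e)=(1+\zeta)\prod_e\gamma_e(0),\qquad|\zeta|\le Z(\tau)-1 .
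\]
Taylor expansion of each $\log\gamma_e(0)$ gives
\[
\prod_e\gamma_e(0)=\exp\big(i\mu\theta-\sigma^2\theta^2/2+\xi\big),\qquad|\xi|=O(B^3|\theta|^3N).
\]
Put $y=M|\theta|^3\sigma^2/4$, so that $y\le\sigma^2\theta^2/4$. By Lemma \ref{l.relations} and $N\le2q\sigma^2$, we have $Z(\tau)e^{|\xi|}\le e^y$ once $C_q$ is large enough. Hence $|(1+\zeta)e^\xi-1|\le e^y-1\le ye^y$, which gives \eqref{e.char}.

Esseen's smoothing inequality \cite[Section XVI.3]{Fe} states that a random variable of mean zero, with characteristic function $\phi$, has distribution function uniformly within
\[
O\bigg(\int_{-T}^T\frac{|\phi(s)-e^{-s^2/2}|}{|s|}\,ds+\frac1T\bigg)
\]
of $\Phi$, for every $T>0$. Apply it to $(f-\mu)/\sigma$ with $T=\sigma/M$. By \eqref{e.char} the integrand is at most $(M/\sigma)s^2e^{-s^2/4}$, and the last assertion follows.
\end{proof}

It remains to find a robust set inside an arbitrary code. For a subspace $F\le V^*$, call an index $i$ a \emph{loop} if $\ell_i\in F$. Partition the other indices into \emph{classes} according to the subspace $F+\spn{\ell_i}$. Let $c(F)$ be the number of classes and $n(F)$ the number of non-loops. Call $F$ \emph{$L$-optimal} if it minimizes
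\[
c(F)+n(F)+L\dim F
\]
over all subspaces of $V^*$. Contracting for as long as many points are lost is a familiar move in extremal matroid theory (see e.g.\ \cite{GW}). Conditioning on a few variables to remove correlations is also the idea of the pinning lemma \cite{Mo}.

\begin{lemma}\label{l.optimal}
Let $F$ be $L$-optimal. Then $\dim F\le2n/L$, every class has size at most $L$, and one form from each class gives a $2L$-robust set in $V^*/F$.
\end{lemma}

\begin{proof}
Comparison with the zero subspace gives the first statement. If $F'\supseteq F$, then $c(F)-c(F')$ and $n(F)-n(F')$ are nonnegative, so by optimality each is at most $L\dim(F'/F)$. The bound on the second difference, with $F'=F+\spn{\ell_i}$, limits the size of a class. Finally, the number of chosen forms that are not isolated modulo $F'/F$ is at most $2(c(F)-c(F'))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.gauss}]
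Let $F$ be $L$-optimal, and let $C'$ correspond to the subspace $U\le V$ on which $F$ vanishes. The dual of $U$ is $V^*/F$. Rescaling a form does not change $X$, so we may assume that all the forms in a class $K$ restrict to the same form $e_K$ on $U$. Let $I_0$ be the set of loops. For fixed $x\in V$ and all $u\in U$,
\[
X(x+u)=X_{I_0}(x)+\sum_Kf_K(e_K(u)),
\]
where $f_K(v)$ is the number of entries of $(\ell_i(x)+v)_{i\in K}$ counted by $X$. The function $f_K$ is constant exactly when $K$ is balanced at $x$. If every class is balanced then $\sigma=0$. Otherwise, apply Lemma \ref{l.be} to the unbalanced classes, with $D=2L$ and $B=L$.
\end{proof}

\begin{notation}\label{n.coset}
Whenever an $L$-optimal $F$ has been chosen, we rescale the forms and define $U$ and $I_0$ as in the proof above. We write $N(x)$ for the number of classes unbalanced at $x$. We write $\mu(x)$ for the mean of $X$ on the coset $x+U$, and $p_k(x)$ for the proportion of that coset on which $X=k$.
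\end{notation}

Thus $\Pr(X=k)=\E p_k(x)$, and $\mu(x)=X_{I_0}(x)+\alpha n(F)$. Since $\Phi$ is continuous, Lemma \ref{l.be} bounds every atom of $X$ on a coset. Together with Chebyshev's inequality this gives
\begin{equation}\label{e.atom}
p_k(x)=O_{q,L}\big(N(x)^{-1/2}\big)\quad\text{if }N(x)\ge1,\qquad
p_k(x)\le\frac{L^2N(x)}{(\mu(x)-k)^2}\quad\text{if }\mu(x)\ne k .
\end{equation}

\section{Staircase Proofs}\label{s.stair}

One upper bound serves for Theorems \ref{t.weight}, \ref{t.zeros} and \ref{t.length}.

\begin{theorem}\label{t.upper}
Let $t\ge0$ and $Q=q^{t+1}$. Consider a code of length $n$ and dimension $r$, and suppose $\Delta:=Qr-\min\{n,k/\alpha\}$ is positive. Then
\[
\Pr(X=k)\le1-q^{-t}+O_{q,t}(\Delta^{-1/2}).
\]
\end{theorem}

Here $\Delta$ may be far smaller than $\dim F$, so that the passage to $C'$ can use up the whole deficit. The next lemma recovers it from the classes of size exactly $Q$.

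\begin{lemma}\label{l.classes}
Let $F$ be $L$-optimal, and let $Y\le F$ be spanned by the differences $\ell_i-\ell_{i'}$ within classes of size at most $Q=q^{t+1}$. Let $m\ge1$ be an integer. Suppose that there are at least $m$ classes of size less than $Q$, or that $\dim Y\ge Qm$. Then for every $k$,
\[
\Pr(X=k)\le1-q^{-t}+O_{q,L}(m^{-1/2}).
\]
\end{lemma}

\begin{proof}
We first find a function $N':V\to\{0,\dots,m\}$ such that
\begin{equation}\label{e.proxy}
\E N'\ge q^{-t}m,\qquad\Pr\Big(N\le\frac{N'}{2q}-\frac{\sqrt m}{4q}\Big)\le e^{-\sqrt m/(4q)} .
\end{equation}
Under the first hypothesis, fix $m$ classes of size less than $Q$, and let $N'$ count the unbalanced ones among them. Then $N\ge N'$, and Corollary \ref{c.unbalanced} gives \eqref{e.proxy}.

Under the second, we can greedily choose classes $K_1,\dots,K_m$ of size at most $Q$ such that each $K_j$ has a difference outside the span of the differences within $K_1,\dots,K_{j-1}$. So there is $v_j\in V$ for which $i\mapsto\ell_i(v_j)$ is constant on each earlier class but not on $K_j$. Let $b_j$ be one of its values on $K_j$, and put $K_j'=\{i\in K_j:\ell_i(v_j)=b_j\}$. Let $A_j$ and $A_j'$ be the indicators that $K_j$ and $K_j'$, respectively, are unbalanced. Put $N'=\sum_jA_j'$. As $1\le|K_j'|<Q$, Corollary \ref{c.unbalanced} gives $\E N'\ge q^{-t}m$.

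Consider a line $\{x+sv_j:s\in\F_q\}$. Adding a constant to all the values in a set does not affect balance, so $A_j'$ and all $A_{j'},A_{j'}'$ with $j'<j$ are constant on this line. We claim that if $A_j'=1$ on the line, then $A_j=1$ somewhere on it. Suppose instead that $K_j$ is balanced at all $q$ points. For $b\in\F_q$, count the pairs $(i,s)\in K_j\times\F_q$ with
\[
\ell_i(x)+s\ell_i(v_j)=b+sb_j .
\]
Each $s$ lies in $|K_j|/q$ pairs, giving $|K_j|$ in all. Each $i\notin K_j'$ lies in one pair. Each $i\in K_j'$ lies in $q$ pairs if $\ell_i(x)=b$, and in none otherwise. So $\ell_i(x)=b$ for exactly $|K_j'|/q$ indices $i\in K_j'$. As $b$ was arbitrary, $A_j'=0$, proving the claim.

Since $1-(1-e^{-1})/q\le e^{-1/(2q)}$, the average of $\exp(A_j'/(2q)-A_j)$ over each such line is at most $1$. Averaging along $v_m,v_{m-1},\dots,v_1$ in turn gives
\[
\E\exp\Big(\frac{N'}{2q}-\sum_jA_j\Big)\le1 .
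\]
As $N\ge\sum_jA_j$, Markov's inequality completes the proof of \eqref{e.proxy}.

We may now assume that $m$ is large. Outside the exceptional event in \eqref{e.proxy}, we claim that
\[
p_k(x)\le1-N'(x)/m+O_{q,L}(m^{-1/2}).
\]
This is trivial if $N'\le\sqrt m$. Otherwise $N\ge N'/(4q)$, and \eqref{e.atom} gives $p_k=O_{q,L}(N'^{-1/2})$. If $\sqrt m<N'\le m/2$, this is at most $1/2\le1-N'/m$. If $N'>m/2$, it is $O_{q,L}(m^{-1/2})$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.upper}]
All implied constants depend only on $q$ and $t$, and we may assume that $\Delta$ is large. Put $L=16Q(Q+1)$ and $\delta=\Delta/(10Q)$. Let $F$ be $L$-optimal, of dimension $d$. By Lemma \ref{l.classes} we may assume that there are fewer than $\delta$ classes of size less than $Q$, and that $\dim Y<\delta$. We will show that then
\begin{equation}\label{e.long}
n\ge Qr-\Delta/2\qquad\text{and}\qquad\Pr\big(\mu(x)<\alpha(Qr-\Delta/2)\big)=O(1/\Delta).
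\end{equation}

Let $s$ be the total size of the classes of size greater than $Q$. There are at least $r-d$ classes, and a class of size $j>Q$ satisfies $j\ge Q+j/(Q+1)$. Hence
\begin{equation}\label{e.nonloops}
n(F)\ge Q(r-d-\delta)+\frac s{Q+1}.
\end{equation}

\noindent\textbf{Case 1: $d\le4\delta$ or $s\ge Q(Q+1)d$.} Now \eqref{e.nonloops} gives $n(F)\ge Qr-5Q\delta=Qr-\Delta/2$. Since $\mu(x)\ge\alpha n(F)$ for every $x$, we have \eqref{e.long}.

\smallskip
\noindent\textbf{Case 2: $d>4\delta$ and $s<Q(Q+1)d$.} Here the loops make up the shortfall. Let $W\le V^*$ have dimension less than $d/4$. Put $F'=Y+(W\cap F)$, a subspace of $F$ of dimension less than $d/2$. Let $n_0$ be the number of $i\in I_0$ with $\ell_i\notin F'$.

Since $Y\le F'$, no class of size at most $Q$ splits when $F$ is replaced by $F'$. So $c(F')\le c(F)+s+n_0$, while $n(F')=n(F)+n_0$. Optimality of $F$ gives $Ld/2\le s+2n_0$, and thus $n_0\ge2Qd$. None of these $n_0$ forms lies in $W$.

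By Lemma \ref{l.spread}, therefore, $X_{I_0}\ge\alpha Qd$ except with probability $O(1/d)=O(1/\Delta)$. Also $|I_0|\ge Qd$. Adding these contributions to \eqref{e.nonloops} gives \eqref{e.long}.

\smallskip
The first part of \eqref{e.long} shows that the minimum defining $\Delta$ is $k/\alpha$, so $k=\alpha(Qr-\Delta)$. The second part then gives $\mu(x)-k\ge\alpha\Delta/2$, except with probability $O(1/\Delta)$. For such $x$, use the first bound in \eqref{e.atom} if $N(x)\ge\Delta$, and the second otherwise. Either way $p_k(x)=O(\Delta^{-1/2})$, and so $\Pr(X=k)=O(\Delta^{-1/2})$.
\end{proof}

Theorem \ref{t.upper} and Lemma \ref{l.lower} prove Theorems \ref{t.weight}(b), \ref{t.zeros}(b) and \ref{t.length}. For small $k$ we use the affine recursion of Briggs and Pegden \cite{BP}. They observed that it needs a family of base cases, and Theorem \ref{t.upper} supplies one up to a constant factor.

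\begin{proof}[Proof of Theorems \ref{t.weight}(a) and \ref{t.zeros}(a)]
The code $\F_q^r$ gives the lower bounds. Let $a(r,k)$ be the largest possible proportion of vectors with $X=k$ in an $r$-dimensional affine subspace of any $\F_q^n$. Put $b(r,k)=\Pr(\Bin(r,\alpha)=k)$. It suffices to prove that
\begin{equation}\label{e.affine}
a(r,k)\le C_q'\,b(r,k)\qquad\text{whenever }k\le\min\{r,\alpha r+1\},
\end{equation}
for some constant $C_q'\geq 1$. This is trivial if $k<0$ or $r=0$.

Suppose $r\ge1$ and $k>\alpha r$. Then $b(r,k)=\Omega_q(r^{-1/2})$. The linear span of the affine subspace has dimension $r$ or $r+1$, and $k/\alpha\le r+q$. So Theorem \ref{t.upper} with $t=0$ gives $a(r,k)=O_q(r^{-1/2})$, and we choose $C_q'$ to cover all these cases.

If $r\geq1$ and $0\le k\le\alpha r$, split the affine subspace according to the value of a nonconstant coordinate, and delete that coordinate. This gives
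\[
a(r,k)\le\alpha\,a(r-1,k-1)+(1-\alpha)\,a(r-1,k).
\]
Both pairs on the right are in the range of \eqref{e.affine}, and $b$ satisfies the same recursion with equality. Induction on $r$ finishes the proof.
\end{proof}

\section{Even-Weight Proofs}\label{s.even}

In this section $q=2$ and $X$ is the weight. To find the leading constant we need to control frequencies beyond the range of \eqref{e.char}. Above rate $1/2$ this is done by a character-sum estimate, in the spirit of \cite{LS}.

\begin{lemma}\label{l.high}
Let $X$ be the weight of a uniformly random vector in an $r$-dimensional affine subspace of $\F_2^n$, and put $\rho=\max\{|\cos(\theta/2)|,|\sin(\theta/2)|\}$. Then $|\E e^{i\theta X}|\le\rho^{2r-n}$.
\end{lemma}

\begin{proof}
Write the coordinates as $\ell_i(x)+b_i$, and induct on $n$. Suppose some set $I$ of the forms $\ell_i$ has more than twice as many members as its rank. Conditioning on these coordinates and deleting them increases $2r-n$, so we are done by induction.

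Otherwise, the matroid partition theorem \cite{Ed} says that $[n]$ is the union of two independent sets. Extend them to bases $B_1,B_2$, so that $|B_1\cap B_2|=2r-n$. Let $R$ be the space of linear relations among the $\ell_i$, and put $\gamma(0)=|\cos(\theta/2)|$ and $\gamma(1)=|\sin(\theta/2)|$. Expanding in characters,
\[
|\E e^{i\theta X}|\le\sum_{a\in R}\prod_{j=1}^n\gamma(a_j)\le\rho^{2r-n}\sum_{a\in R}\ \prod_{j\in B_1\setminus B_2}\gamma(a_j)\prod_{j\in B_2\setminus B_1}\gamma(a_j).
\]
A relation is determined by its restriction to the complement of a basis, and $\gamma(0)^2+\gamma(1)^2=1$. So the last sum is at most $1$ by Cauchy--Schwarz.
\end{proof}

The function $\Gamma$ arises from the following optimization. Note that $\Gamma$ is nondecreasing, since the second expression in its definition is convex and equals $2$ at $a=0$.

\begin{lemma}\label{l.opt}
Let $0\le a<1$, and suppose $(1+a)c$ binary linear forms are partitioned into $c$ nonempty sets $K$. Put $G_K=\sum_{i\in K}(-1)^{\ell_i(x)}$. Then
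\[
\E\Big(\frac1c\sum_KG_K^2\Big)^{-1/2}\le\frac{\Gamma(a)}2 .
\]
\end{lemma}

\begin{proof}
The case $a=0$ is trivial, so let $a>0$. For each $K$ of size $s\ge2$, put
\[
\omega_K=\frac{s-1}{ac},\qquad T_K=1+\frac a{s-1}(G_K^2-1)>0 .
\]
Then $\sum\omega_K=1$ and $\sum\omega_KT_K=\frac1c\sum_KG_K^2$, where the last sum includes the singletons. By convexity it suffices to show that $\E T_K^{-1/2}\le\Gamma(a)/2$.

We have $0\le G_K^2\le s^2$. Also $\E G_K^2\ge s$, because every character has mean $0$ or $1$. As $T_K^{-1/2}$ is a convex decreasing function of $G_K^2$, bounding it by its chord gives
\[
\E T_K^{-1/2}\le\varphi_s:=\Big(1-\frac1s\Big)\Big(1-\frac a{s-1}\Big)^{-1/2}+\frac1s\big(1+(s+1)a\big)^{-1/2}.
\]
Now
\[
s(\varphi_s-1)=(s-1)\Big[\Big(1-\frac a{s-1}\Big)^{-1/2}-1\Big]+\Big[\big(1+(s+1)a\big)^{-1/2}-1\Big],
\]
and both terms decrease with $s$, the first by convexity of $(1-y)^{-1/2}$. Hence $\varphi_s-1\le\frac2s(\varphi_2-1)$, and so $\varphi_s\le\max\{1,\varphi_2\}=\Gamma(a)/2$.
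\end{proof}

\begin{proof}[Proof of Theorem \ref{t.even}]
We begin with two examples. In each we append an overall parity bit, so a word has final weight $k$ exactly when its original weight is $k-1$ or $k$.

For the first, put $s=\lceil\frac14\log_2r\rceil$. Take the forms $x_1,\dots,x_r$ and $\lfloor(k-r/2)/2^{s-1}\rfloor$ simplices on $\spn{x_1,\dots,x_s}$. Given any nonzero value of $(x_1,\dots,x_s)$, the weight is a translate of $\Bin(r-s,1/2)$ with mean $k+O(r^{1/4})$. So the final weight is $k$ with probability at least $(2+o(1))\sqrt{2/(\pi r)}$.

For the second, put $b=2k-r$. Take the forms $x_1,\dots,x_r$ and $x_i+x_r$ for $i\le b$. Given $x_r=1$, the weight is $b+1+\Bin(r-b-1,1/2)$. Given $x_r=0$, it is the independent sum $2\Bin(b,1/2)+\Bin(r-b-1,1/2)$. Both means are $k+O(1)$, and the variances are $(r-b-1)/4$ and $(r+3b-1)/4$. Since $r-b=\Omega(r)$, the de Moivre--Laplace local limit theorem shows that the final weight is $k$ with probability
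\[
(1+o(1))\sqrt{2/\pi}\,\big((r-b)^{-1/2}+(r+3b)^{-1/2}\big).
\]
The better of the two examples gives the lower bound.

For the upper bound we may assume that all words have even weight. Indeed, we can pass to the span of the weight-$k$ words, and restore the dimension by adding direct summands $\{00,11\}$. Fix $\eps>0$ so small that
\[
a_\eps:=\frac{2\lambda+2\eps}{1-\eps}-1<1 .
\]
Put $L=\lceil24/\eps\rceil$, and let $F$ be $L$-optimal, of dimension $d$. Implied constants may now depend on $\lambda$ and $\eps$.

We have $\mu(x)\ge n(F)/2$ and $N(x)\le n(F)$. So if $n(F)>2k+\eps r$, the second bound in \eqref{e.atom} gives $\Pr(X=k)=O(1/r)$. We may thus assume that $n(F)\le(2\lambda+2\eps)r<2r$.

Next suppose $d\ge\eps r$. If $F'\le F$ has dimension less than $d/4$ and omits $n_0$ loops, optimality gives $18r\le 3Ld/4\le n(F)+2n_0$, so $n_0\ge8r$. By Lemma \ref{l.spread}, $X\ge2r>k$ except with probability $O(1/r)$. We may thus also assume that $d<\eps r$.

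Now $c:=c(F)\ge r-d\ge(1-\eps)r$, and $n(F)=(1+a)c$ with $0\le a\le a_\eps$. At least $(1-a)c$ classes are singletons. So on every coset of $U$ the variance $\sigma^2=\frac14\sum_KG_K^2$ is $\Omega(r)$.

Let $\phi$ be the characteristic function of $X$ on one coset. For $|\theta|\le1/M$ we use \eqref{e.char}, with $D=2L$ and $B=L$. For $1/M\le|\theta|\le\pi/2$ we apply Lemma \ref{l.high} to the non-loops. As $2(r-d)-n(F)=\Omega(r)$, it gives $|\phi(\theta)|=e^{-\Omega(r)}$. Since $X$ takes only even values,
\[
p_k(x)\le\frac1\pi\int_{-\pi/2}^{\pi/2}|\phi(\theta)|\,d\theta\le\sqrt{\frac2\pi}\cdot\frac1\sigma+O(1/r).
\]
Averaging over $x$ with Lemma \ref{l.opt},
\[
\Pr(X=k)\le\Gamma(a_\eps)\sqrt{\frac2{\pi(1-\eps)r}}+O(1/r).
\]
Letting $r\to\infty$ and then $\eps\to0$ completes the proof.
\end{proof}

\section{Concluding Remarks and Further Questions}

Our constants depend on $t$, and the staircase cannot describe the proportion of exceptional words when $t$ grows too quickly. Take the direct sum of $a$ simplex codes of dimension $s$, so that $r=as$ and $n<aq^s$. All but at most an $aq^{-s}$ proportion of its words have weight $aq^{s-1}$. If $q^tr\le n<q^{t+1}r$, this proportion is at most $(a/s)q^{-t}$, which is $o(q^{-t})$ when $s/\sqrt r\to\infty$. In this example $t\sim s$, which suggests the following.

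\begin{question}
Fix $\eps>0$, and suppose that $t=o(\sqrt r)$ and $r\le n\le(1-\eps)q^{t+1}r$. Is $1-\beta_q(n,r)\ge(1-o(1))q^{-t}$?
\end{question}

Theorems \ref{t.weight}(a) and \ref{t.zeros}(a) lose a constant factor, so they do not give the exact formulas of \cite{BP} or those conjectured in \cite{Kr}. In the range of Theorem \ref{t.even} we could remove this loss because, above rate $1/2$, Lemma \ref{l.high} leaves parity as the only periodicity of the weight. For other fields there are more possibilities. Ternary self-dual codes, for example, have rate $1/2>1/3$ and all weights divisible by $3$.

\begin{question}
Let $q\ge3$ and $1/q<R<1$. Does $\sqrt n\,\beta_q(n,\lfloor Rn\rfloor)$ converge, and if so, to what?
\end{question}

Finally, we have not tried to optimize the power of $L$ in Theorem \ref{t.gauss}. It governs how quickly the rate may tend to zero before the theorem loses its content, and it would be interesting to know its best value.

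\end{document}
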